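\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\mf}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{An Elementary Proof of the Jablonski--Petersen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski and Petersen showed that, for a transitive group of isometries of an Einstein space of negative scalar curvature, the compact part of a Levi factor has a fixed point. We prove this, and their reduction to a special transitive group, directly from the formula for the Ricci tensor and Bochner's identity. No theorem of Geometric Invariant Theory and no structure theory of Einstein spaces is assumed.
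\end{abstract}

\maketitle

For several decades, work on non-compact homogeneous Einstein manifolds was guided by one problem \cite[7.57]{Besse}.

\begin{quote}
\textbf{Alekseevskii Conjecture:} Every connected homogeneous Einstein manifold of negative scalar curvature is diffeomorphic to a Euclidean space.
\end{quote}

The structure of Einstein solvmanifolds was determined by Heber \cite{Heber} and Lauret \cite{Lauret}. Lafuente and Lauret \cite{LL} extended much of that theory to arbitrary transitive groups, and Jablonski and Petersen \cite{JP} then eliminated the compact simple factors. Both of the latter papers enter into the proof of the conjecture by B\"ohm and Lafuente \cite{BL}. A second proof of the conjecture, through a splitting theorem that builds on the analysis in \cite{BL}, appears in a recent preprint of Martinez Wagner \cite{MW}. All of these works rely on Geometric Invariant Theory. Our purpose is to reach the results of \cite{JP} by a short and elementary route.

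\subsection*{The theorems}
Let a connected Lie group $G$ act transitively on $M=G/K$. Fix a Levi decomposition
$$\mf g=\mf g_1\ltimes\mf g_2,\qquad \mf g_1=\mf g_c\oplus\mf g_{nc},$$
in which $\mf g_2$ is the radical, and $\mf g_c$ and $\mf g_{nc}$ collect the compact and the non-compact simple ideals of $\mf g_1$. The corresponding connected subgroups are written $G_1,G_2,G_c,G_{nc}$.

\begin{thm}[Jablonski--Petersen]\label{thm: main}
If $G/K$ carries a $G$-invariant Einstein metric of negative scalar curvature, then $G_c$ is contained in a conjugate of $K$.
\end{thm}

The proof in \cite{JP} starts from the structure theorem of \cite{LL} and ends with the Bochner technique. Its main work lies in between, in showing that $\mf g_c$ acts skew-symmetrically on the nilradical. That step uses an enlargement of $G$, Mostow's theorem on self-adjoint groups, the Richardson--Slodowy theory of minimal vectors, and the convergence of the gradient flow of the norm squared of a moment map. We replace all of it by the trace of one block of a matrix (Lemma \ref{lemma: ideals}). For a reader who grants \cite{LL}, as \cite{JP} does, the whole proof is Lemma \ref{lemma: Bochner}, Lemma \ref{lemma: ideals}, and the short argument following Theorem \ref{thm: structure}.

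We also prove what is needed from \cite{LL}. The original proof rests on the Kirwan--Ness stratification of the space of Lie brackets. Here a least squares problem (Lemma \ref{lemma: weights}) and a second use of Lemma \ref{lemma: ideals} take the place of the stratification. The other structure theorem of \cite{JP} then follows quickly.

\begin{thm}[Jablonski--Petersen]\label{thm: reduction}
A simply-connected homogeneous Einstein manifold of negative scalar curvature has a presentation $G/K$ in which
\begin{enumerate}
\item $G_1=G_{nc}$,
\item $K<G_1$, and
\item $G_2=AN$, where $N$ is the nilradical, the metric induced on $N$ is a nilsoliton, $A$ is abelian, and $\ad\mf a$ is symmetric on $\mf n$.
\end{enumerate}
\end{thm}

Apart from textbook Lie theory and linear algebra, we quote only the formulas \eqref{eq: Bochner} and \eqref{eq: Ricci}. The sources of the ideas are given where they are used.

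\section{The maximum principle}

A Killing field $X$ on a Riemannian manifold satisfies Bochner's identity \cite{Bochner}
\begin{equation}\label{eq: Bochner}
\tfrac12\Delta|X|^2=|\nabla X|^2-\ric(X,X).
\end{equation}
We apply it in the same way as \cite[Section 1]{JP}. Write $Y^*$ for the Killing field generated by a Lie algebra element $Y$.

\begin{lemma}\label{lemma: Bochner}
Let a connected Lie group $U$ act transitively by isometries on a Riemannian manifold with base point $o$, and let $\mf c$ be a compact semi-simple ideal of $\mf u$. If $\ric(Y^*_o,Y^*_o)=-|Y^*_o|^2$ for all $Y\in\mf c$, then $Y^*_o=0$ for all $Y\in\mf c$.
\end{lemma}

\begin{proof}
Assume $\mf c\ne0$. The unit sphere of $\mf c$ for the negative of the Killing form is compact and $\Ad(U)$-invariant. Choose $Y$ on it maximizing $|Y^*_o|$. Since $|Y^*_{u\cdot o}|=|(\Ad(u^{-1})Y)^*_o|$, the function $|Y^*|^2$ has a maximum at $o$. There \eqref{eq: Bochner} gives $0\ge|Y^*_o|^2$, so the maximum is zero.
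\end{proof}

\section{Ideals and weights}

This section contains the two algebraic facts which replace invariant theory.

\subsection{Ideals of matrix algebras}
Let $V$ be a Euclidean space, and give $\mf{gl}(V)$ the inner product $\ip{A,C}=\tr AC^t$. We count $0$ as an imaginary number.

\begin{lemma}\label{lemma: ideals}
Let $\mf l\subset\mf{gl}(V)$ be a Lie algebra spanned by operators $A_1,\dots,A_m$ with $\sum_i[A_i,A_i^t]=0$, and let $\mf i$ be an ideal of $\mf l$.
\begin{enumerate}
\item $[A^t,\mf i]\subset\mf i$ for all $A\in\mf l$.
\item If the elements of $\mf i$ have only imaginary eigenvalues, then they are skew-symmetric.
\item If $C$ commutes with $\mf l$, then so does $C^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T_i=\ad A_i$ on $\mf{gl}(V)$ has transpose $\ad A_i^t$, so $\sum[T_i,T_i^t]=0$. Relative to $\mf{gl}(V)=\mf i\oplus\mf i^\perp$ we have
$$T_i=\begin{pmatrix}a_i&b_i\\0&d_i\end{pmatrix},$$
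and the upper left block of $\sum[T_i,T_i^t]$ is $\sum\big([a_i,a_i^t]+b_ib_i^t\big)$. Taking its trace shows that every $b_i$ is zero. Hence $T_i^t$ preserves $\mf i$, which is (i).

For (ii), let $C\in\mf i$. By (i), the symmetric operator $[C^t,C]$ belongs to $\mf i$. Its eigenvalues are both real and imaginary, so it vanishes. Thus $C$ is a normal operator with imaginary eigenvalues, that is, $C$ is skew-symmetric.

For (iii), note that $\sum|T_i^tC|^2=\sum|T_iC|^2=0$, and transpose the equations $[A_i^t,C]=0$.
\end{proof}

\begin{remark}
The block computation is the familiar proof that a zero of the moment map for simultaneous conjugation is completely reducible, cf.~\cite{King}. The point here is to apply it on $\mf{gl}(V)$ instead of $V$, so that ideals become invariant subspaces.
\end{remark}

\subsection{Weighted bases}
Let $\mf g$ be any real Lie algebra. A basis $e_1,\dots,e_d$ together with real weights $w_1,\dots,w_d$ defines a filtration
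$$\mf g^s=\operatorname{span}\{e_i : w_i\ge s\},\qquad s\in\mathbb R.$$
Any weighted basis which defines the same filtration is said to be \emph{adapted} to it. We call the filtration \emph{admissible} if $[\mf g^s,\mf g^t]\subset\mf g^{s+t}$ for all $s,t$. In terms of the structure constants of any adapted basis, this says
\begin{equation}\label{eq: admissible}
w_k\ge w_i+w_j\quad\text{whenever } c_{ij}^k\ne0 .
\end{equation}
The \emph{energy} $\sum(w_i-1)^2$ depends only on the filtration.

\begin{lemma}\label{lemma: weights}
There is an admissible filtration of least energy. Its terms are ideals, and in every adapted basis
$$w_i\ge0,\qquad \sum w_i^2=\sum w_i,\qquad \sum w_iD_{ii}=\tr D\quad\text{for all } D\in\Der(\mf g),$$
where $D_{ii}$ are the diagonal entries of $D$.
\end{lemma}

\begin{proof}
For a fixed basis, the solutions $w$ of \eqref{eq: admissible} form a closed convex cone in $\mathbb R^d$, which depends only on which $c_{ij}^k$ vanish. Only finitely many cones occur, so the least energy is attained. Any two flags in a vector space are spanned by subsets of a common basis (the Bruhat decomposition). In such a basis, the weights of two minimizers are both the point of one convex cone nearest to $(1,\dots,1)$, so they agree. The minimizing filtration is therefore unique. Hence it is preserved by all automorphisms, and so by all derivations. In particular its terms are ideals.

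It follows that $c_{ij}^k\ne0$ also implies $w_k\ge\max(w_i,w_j)$. The weights $\max(w_i,0)$ then satisfy \eqref{eq: admissible}, and minimality forces $w_i\ge0$. Differentiating the energy of $tw$ at $t=1$ gives $\sum w_i^2=\sum w_i$.

Let $D$ be a derivation. Grouping its generalized eigenspaces by the real part $r$ of the eigenvalue gives a grading $\mf g=\bigoplus\mf g_{(r)}$, with $[\mf g_{(r)},\mf g_{(r')}]\subset\mf g_{(r+r')}$. Each $\mf g^s$ is $D$-invariant, so there is an adapted basis with $e_i\in\mf g_{(r_i)}$. The weights $w_i+tr_i$ satisfy \eqref{eq: admissible} for every real $t$, and differentiating their energy at $t=0$ gives $\sum w_ir_i=\sum r_i$. In other words,
$$\sum_s s\,\tr\big(D|_{\mf g^s/\mf g^{>s}}\big)=\tr D,\qquad\text{where } \mf g^{>s}=\bigcup_{t>s}\mf g^t .$$
The left side equals $\sum w_iD_{ii}$ in every adapted basis.
\end{proof}

\begin{remark}
The uniqueness argument is Kempf's argument for optimal destabilizing flags \cite{Kempf}, written out for a Lie bracket. The weights play the role of Lauret's operator $I+\beta/\|\beta\|^2$, where $\beta$ labels the stratum of the nilradical \cite{Lauret,LL}. The last identity of the lemma has the same form as the one defining Nikolayevsky's pre-Einstein derivation \cite{Nik}.
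\end{remark}

\section{Einstein metrics on $G/K$}

Theorem \ref{thm: main} says that $G_c$ fixes a point of $M$. A surjective homomorphism carries a Levi subalgebra onto a Levi subalgebra, and compact part onto compact part. So we may assume that $G$ acts effectively. We scale the metric so that $\Ric=-I$.

The Killing form $B$ of $\mf g$ is then negative definite on $\mf k$. Its orthogonal complement $\mf p=\{X : B(X,\mf k)=0\}$ is $\Ad(K)$-invariant, and we identify $\mf p$ with $T_oM$, where $o=eK$. From now on, orthogonality and transposes refer to the metric on $\mf p$, and $S(A)=\frac12(A+A^t)$. The following result of \cite{LL} is proved in Section \ref{sec: structure}.

\begin{thm}[Lafuente--Lauret]\label{thm: structure}
There is an orthogonal decomposition $\mf p=\mf h\oplus\mf n$ such that $\mf n$ is the nilradical of $\mf g$ and $\mf u=\mf k\oplus\mf h$ is a reductive subalgebra. Let $U$ and $N$ be the corresponding connected subgroups, and put $\theta(Y)=\ad Y|_{\mf n}$ for $Y\in\mf u$. Then
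\begin{enumerate}
\item $\sum[\theta(Y_i),\theta(Y_i)^t]=0$ for an orthonormal basis $\{Y_i\}$ of $\mf h$;
\item the orbit $U\cdot o$ has Ricci curvature $\ric_{U\cdot o}(Y,Y)=-|Y|^2+\tr S(\theta(Y))^2$ for $Y\in\mf h$;
\item $\theta(\mf u)^t\subset\Der(\mf n)$ and $\Ric_N+I\in\Der(\mf n)$, so that $N$ is a nilsoliton.
\end{enumerate}
\end{thm}

Since $\theta(\mf k)$ is skew-symmetric, (i) remains true when a basis of $\mf k$ is appended to $\{Y_i\}$. Thus (i) allows us to apply Lemma \ref{lemma: ideals} to $\mf l=\theta(\mf u)$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The algebra $[\mf u,\mf u]$ is a Levi subalgebra of $\mf g=\mf u\ltimes\mf n$. All Levi subalgebras are conjugate under $G$, so we may assume $\mf g_1=[\mf u,\mf u]$. Then $\mf g_c$ is an ideal of $\mf u$. A compact semi-simple Lie algebra has imaginary eigenvalues in every representation, so $\theta(\mf g_c)$ is skew-symmetric by Lemma \ref{lemma: ideals}(ii).

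Write $Y\in\mf g_c$ as $Y_{\mf k}+Y_{\mf h}$, so that $Y^*_o=Y_{\mf h}$. Then $\theta(Y_{\mf h})=\theta(Y)-\theta(Y_{\mf k})$ is skew-symmetric, and so $\ric_{U\cdot o}(Y^*_o,Y^*_o)=-|Y^*_o|^2$. Lemma \ref{lemma: Bochner}, applied to $U\cdot o$, gives $\mf g_c\subset\mf k$.
\end{proof}

\subsection{Establishing the structure of $G$ and $\theta$}\label{sec: structure}
As in \cite{Heber,Lauret,LL}, we take the trace of the Einstein equation against three operators: the adjoint of the mean curvature vector, an operator of weights, and a sum of commutators $[A,A^t]$. The difference is that our weights come from Lemma \ref{lemma: weights}, and their positivity on the nilradical is deduced afterwards.

For a skew-symmetric bracket $\mu$ on a Euclidean space with orthonormal basis $\{X_i\}$, define a symmetric operator $R_\mu$ by
\begin{equation}\label{eq: R}
\ip{R_\mu X,X}=-\tfrac12\sum_i|\mu(X,X_i)|^2+\tfrac14\sum_{i,j}\ip{\mu(X_i,X_j),X}^2 .
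\end{equation}
Endomorphisms act on brackets by the Lie algebra representation $A\cdot\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)$. For the norm $|\mu|^2=\sum_{i,j}|\mu(X_i,X_j)|^2$, the actions of $A$ and $A^t$ are adjoint, and \eqref{eq: R} can be rewritten as
\begin{equation}\label{eq: trace}
\tr R_\mu A=\tfrac14\ip{A\cdot\mu,\mu}\quad\text{for all } A.
\end{equation}
Now let $\mu(X,Y)=[X,Y]_{\mf p}$ on $\mf p$. Define $H\in\mf p$ by $\ip{H,X}=\tr\ad X$, and $B_{\mf p}$ by $\ip{B_{\mf p}X,Y}=B(X,Y)$. The Ricci operator of any reductive homogeneous space is \cite[7.38]{Besse}
\begin{equation}\label{eq: Ricci}
\Ric=R_\mu-\tfrac12B_{\mf p}-F,\qquad F=S(\mu(H,\cdot)).
\end{equation}
The Einstein equation is therefore
\begin{equation}\label{eq: Einstein}
R_\mu-\tfrac12B_{\mf p}=F-I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
Take the filtration of Lemma \ref{lemma: weights}, and \emph{define} $\mf n=\mf g^{>0}$. This is a nilpotent ideal, so $B(\mf n,\mf g)=0$ and $\mf n\subset\mf p$. Let $\mf h$ be its orthogonal complement in $\mf p$, and note that $[\mf k,\mf h]\subset\mf h$.

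\medskip
\noindent\textbf{Step 1: $\mf u=\mf k\oplus\mf h$ is a subalgebra.}
For $W\in\mf k$ and $X\in\mf p$ we have $\ip{[W,H],X}=-\tr\ad[W,X]=0$, so $[\mf k,H]=0$. Being skew for $B$, the derivation $\ad H$ therefore preserves $\mf p$. Its restriction $D$ to $\mf p$ satisfies $D\cdot\mu=0$ and $\tr B_{\mf p}D=\sum B([H,X_i],X_i)=0$. Tracing \eqref{eq: Einstein} against $D$ gives
$$\tr F^2=\tr F.$$

By the Gram--Schmidt process, there is an adapted basis of $\mf g$ made of a basis of $\mf k$ and orthonormal bases of $\mf h$ and $\mf n$. Let $\{X_i\}$ be its part in $\mf p$, and define $E$ on $\mf p$ by $EX_i=w_iX_i$. Then $\ker E=\mf h$ and $B_{\mf p}E=0$. Lemma \ref{lemma: weights}, applied to $\ad H$, gives
$$\tr E^2=\tr E,\qquad \tr EF=\tr F .$$
These three identities, followed by \eqref{eq: Einstein} and \eqref{eq: trace}, yield
$$\tr(E-F)^2=\tr E(I-F)=-\tr R_\mu E=-\tfrac14\sum_{i,j,k}(w_k-w_i-w_j)\ip{\mu(X_i,X_j),X_k}^2 .$$
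The left side is non-negative, and so is each term of the sum, by \eqref{eq: admissible}. Hence they all vanish:
$$F=E,\qquad E\cdot\mu=0 .$$
In particular $\mu(\mf h,\mf h)\subset\ker E=\mf h$, so $\mf u$ is a subalgebra. Moreover, $E|_{\mf n}$ is a derivation of $\mf n$ which commutes with $\theta(\mf h)$.

\medskip
\noindent\textbf{Step 2: parts (i) and (iii).}
Let $\nu$ be the bracket of $\mf n$, so that $\Ric_N=R_\nu$. Put $A_i=\theta(Y_i)$ and $Q=\sum[A_i,A_i^t]$. By \eqref{eq: R} and Step 1, the $\mf n$-block of \eqref{eq: Einstein} reads
$$R_\nu+\tfrac12Q=E|_{\mf n}-I .$$
Trace this against $Q$. The right side contributes nothing, since it commutes with every $A_i$. Using \eqref{eq: trace} and $A_i\cdot\nu=0$, we obtain
$$\tfrac14\sum|A_i^t\cdot\nu|^2+\tfrac12\tr Q^2=0 .$$
Thus $Q=0$, each $A_i^t$ is a derivation, and $\Ric_N+I=E|_{\mf n}$. As $\theta(\mf k)$ is skew-symmetric, (i) and (iii) follow.

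\medskip
\noindent\textbf{Step 3: $\mf n$ is the nilradical.}
The nilradical contains $\mf n$, so it has the form $\mf m\oplus\mf n$ for a nilpotent ideal $\mf m$ of $\mf u$. The operators in $\theta(\mf m)$ are nilpotent. By Step 2 and Lemma \ref{lemma: ideals}(ii) they are also skew-symmetric, hence zero.

Suppose $\mf m\neq0$. Its center $\mf b\ne0$ then satisfies $[\mf u,\mf b]\subset\mf b$ and $[\mf b,\mf b+\mf n]=0$. Keep the weighted basis of $\mf n$, choose a basis of $\mf u$ containing one of $\mf b$, and raise the weights on $\mf b$ from $0$ to $1$. This preserves \eqref{eq: admissible} and lowers the energy, a contradiction. So $\mf n$ is the nilradical. Since $[\mf g,\mf g_2]$ lies in the nilradical, $\mf u\simeq\mf g/\mf n$ is reductive.

\medskip
\noindent\textbf{Step 4: part (ii).}
Let $\lambda$ be the restriction of $\mu$ to $\mf h$, and let $B_{\mf u}$ be the Killing form of $\mf u$. For $Y\in\mf h$ we have $FY=0$ and
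$$\ip{R_\mu Y,Y}=\ip{R_\lambda Y,Y}-\tfrac12\tr\theta(Y)\theta(Y)^t,\qquad B(Y,Y)=B_{\mf u}(Y,Y)+\tr\theta(Y)^2 .$$
So \eqref{eq: Einstein} becomes
$$\ip{R_\lambda Y,Y}-\tfrac12B_{\mf u}(Y,Y)=-|Y|^2+\tr S(\theta(Y))^2 .$$
A reductive algebra is unimodular, so by \eqref{eq: Ricci} the left side is $\ric_{U\cdot o}(Y,Y)$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Choosing the transitive group}
As in \cite{JP}, we discard $\mf g_c$ and the skew-symmetric part of the center of $\mf u$. Starting from the full isometry algebra makes it unnecessary to enlarge the group first.

\begin{proof}[Proof of Theorem \ref{thm: reduction}]
Let $G$ be the identity component of the isometry group of $M$. Write $\mf u=\mf g_c\oplus\mf g_{nc}\oplus\mf z$, where $\mf z$ is the center of $\mf u$, and set
$$\mf a=\{Z\in\mf z : \theta(Z)\text{ is symmetric}\}.$$

We claim that $\mf z\subset\mf a+\mf k$. Given $Z\in\mf z$, let $J$ be the skew-symmetric part of $\theta(Z)$. It is a derivation of $\mf n$ by Theorem \ref{thm: structure}(iii), and it commutes with $\theta(\mf u)$ by Lemma \ref{lemma: ideals}(iii). Extended by zero on $\mf u$, it becomes a derivation of $\mf g$. As $M$ is simply-connected, $M=\tilde G/\tilde K$ with $\tilde G$ the universal cover of $G$ and $\tilde K$ connected. The automorphisms of $\tilde G$ with differentials $e^{tJ}$ fix $\tilde K$ and are orthogonal on $\mf p$, so they induce isometries of $M$ fixing $o$. Hence $J=\ad W$ for some $W\in\mf k$. Since $J\mf u=0$ we have $W\in\mf z$, and $Z-W\in\mf a$. This proves the claim.

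Together with $\mf g_c\subset\mf k$, the claim shows that the ideal
$$\mf g'=(\mf g_{nc}\oplus\mf a)\ltimes\mf n$$
satisfies $\mf g'+\mf k=\mf g$. All orbits of the corresponding connected normal subgroup $G'$ are therefore open, so $G'$ is transitive. It has Levi factor $G_{nc}$, radical $AN$ and nilradical $N$, which gives (i) and (iii).

For (ii), write an element of $\mf k\cap\mf g'$ as $Y+Z$ with $Y\in\mf g_{nc}$ and $Z\in\mf a$. Since $\theta(Y+Z)$ is skew-symmetric and $\theta(Z)$ is symmetric,
$$0=\tr\theta(Y)\theta(Z)+\tr\theta(Z)^2 .$$
The first term vanishes, because $\theta(Y)$ is a sum of commutators of operators commuting with $\theta(Z)$. So $\theta(Z)=0$. Then $Z$ is central in $\mf g$, and $Z\in\mf n\cap\mf u=0$. The isotropy group of $G'$ is connected, as $M$ is simply-connected, so it lies in $G_{nc}$.
\end{proof}

\end{document}
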